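\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Assignment and mixing angles of the negative parity non-strange baryons from signed decay amplitudes in the $1/N_c$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The strong decays of the lowest negative parity non-strange baryons are analyzed using the measured signs of the amplitudes together with their magnitudes. All coefficient independent relations among the pion amplitudes at next-to-leading order in $1/N_c$ are derived. There are five, and the quark-line rule gives a sixth, which ties the $\eta N$ couplings of $N(1535)$ and $N(1650)$ to $\Delta(1700)\to\pi\Delta$. The measured signs are shown to force the quark model assignment of the spin $\frac12$ and $\frac32$ nucleons. For the central values of the data, this holds for many-body corrections of any order and of relative size up to 70\%. The six relations give $\theta_1=0.33\pm0.14$ and $\theta_3=2.75\pm0.17$, with no operator discarded and with truncation errors included. The error of $\theta_1$ is half that of the previous determination with the complete operator basis.
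\end{abstract}

\maketitle

\section{Introduction}

The seven lightest non-strange baryons of negative parity fill the $[\mathbf{20'},1^-]$ multiplet of $SU(4)\times O(3)$. Three of them, $N(1675)$, $\Delta(1620)$ and $\Delta(1700)$, have definite quark spin $S$. The pairs $N(1535)$, $N(1650)$ and $N(1520)$, $N(1700)$ are mixtures of $S=\frac12$ and $S=\frac32$, with angles $\theta_1$ and $\theta_3$. Either member of each pair could be the mainly $S=\frac12$ state, so there are four possible assignments.

The $1/N_c$ expansion has been applied to the masses \cite{CCGL,PS03}, strong decays \cite{CGKM,GSS,JGGS} and photo-couplings \cite{SGM} of these states. The most complete study is the global fit of Gonz\'alez de Urreta, Goity and Scoccola \cite{GGS}, which keeps every operator through next-to-leading order (NLO). All four assignments fit the data with $\chi^2_{\rm dof}<1$. The quark model assignment, called Set 1, was selected by inspecting the fitted coefficients for naturalness, for dominance of 1-body operators, and for a large hyperfine term. The angles were
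\begin{equation}
\theta_1=0.49\pm0.29,\qquad \theta_3=3.01\pm0.17 .
\label{old}
\end{equation}
This $\theta_1$ is only one standard deviation from $\pi/4$, where the assignment changes. Smaller errors have been obtained by discarding operators \cite{GSS,GGS} or by adopting a quark model (see, e.g., Ref.~\cite{ZZ}). Later operator analyses have dealt with the mass matrix \cite{FG,WS}. The question remains of interest: a recent coupled-channel study finds the bare $S=\frac12$ state above the bare $S=\frac32$ one \cite{LLTW}, although bare states cannot be identified directly with resonances.

The present work adds two pieces of information that Ref.~\cite{GGS} did not use. One is the measured signs of the $\pi\Delta$ and $\eta N$ couplings. The other is the quark-line (OZI) rule, which relates $\eta$ emission to pion emission. With them, the three qualitative criteria are replaced by one quantitative hypothesis, from which Set 1 is derived without truncating the expansion. In addition, the NLO fit of the decays reduces to six explicit equations, which halve the error of $\theta_1$.

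Using signs to test the classification of resonances is an old idea, developed for single-quark transitions in Refs.~\cite{FR,GKM,HLC,KI}. What is added here is control of the many-body terms. Leading order (LO) relations among the widths were given in Refs.~\cite{GSS,JGGS}, but the NLO relations below do not seem to have been written down. The $\eta$ relation is implicit in the $SU(3)$ symmetric operators of Ref.~\cite{JGGS}, where, however, a free symmetry breaking operator acts on the $\eta$ channels.

Sec.~II presents the relations. Sec.~III derives the assignment and determines the angles, and Sec.~IV gives the conclusions. The relations are proved in Appendix I, and the arithmetic of the fit is laid out in Appendix II.

\section{Decay amplitudes in the $1/N_c$ expansion}

\subsection{States and amplitudes}

The unmixed states $^2N_J$, $^4N_J$ and $\Delta_J$ are those of Ref.~\cite{GGS}, and configuration mixing is neglected as it is there. The angles are defined, modulo $\pi$, by the lighter state of each pair:
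\begin{equation}
\begin{aligned}
\pm N(1535)&=\cos\theta_1\,{}^2N_{1/2}+\sin\theta_1\,{}^4N_{1/2},\\
\pm N(1520)&=\cos\theta_3\,{}^2N_{3/2}+\sin\theta_3\,{}^4N_{3/2}.
\end{aligned}
\end{equation}
Set 1 is the region $|\theta_1|,|\theta_3|<\pi/4$. Sets 2, 3 and 4 follow by shifting $\theta_1$, $\theta_3$ or both by $\pi/2$.

For a decay $B^*\to B$ with meson momentum $k$ and orbital angular momentum $L$, a real amplitude $A$ is defined by
\begin{equation}
\Gamma=k^{2L+1}\,\frac{M_{B^*}}{M_B}\,A^2 .
\label{width}
\end{equation}
This is the convention of Ref.~\cite{GGS}, up to a constant for each $L$. Table~\ref{one} names the amplitudes of the unmixed states and gives their 1-body values. The constant $\kappa>0$ is the coupling of the $\eta$ to a $u$ quark, in units of that of the $\pi^0$.

\begin{table}[ht]
\begin{tabular}{cccccc}
\hline\hline
Wave & ~Channel~ & ~$J$~ & $^2N_J$ & $^4N_J$ & $\Delta_J$\\ \hline
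S & $\pi N$ & 1/2 & $p_2=-2\sqrt2$ & $p_4=\sqrt2$ & $p_\Delta=1$\\
S & $\eta N$ & 1/2 & ~$e_2=-\sqrt6\,\kappa$~ & ~$e_4=-\sqrt6\,\kappa$~ & \\
S & $\pi\Delta$ & 3/2 & $q_2=2\sqrt2$ & $q_4=2\sqrt5$ & $q_\Delta=\sqrt{10}$\\ \hline
D & $\pi\Delta$ & 1/2 & $u_2=4\sqrt5$ & $u_4=-2\sqrt5$ & $u_\Delta=10$\\
D & $\pi N$ & 3/2 & $n_2=2\sqrt{10}$ & $n_4=1$ & $n_\Delta=-\sqrt5$\\
D & $\eta N$ & 3/2 & $h_2=\sqrt{30}\,\kappa$ & $h_4=-\sqrt3\,\kappa$ & \\
D & $\pi\Delta$ & 3/2 & $v_2=2\sqrt{10}$ & $v_4=-8$ & $v_\Delta=5\sqrt2$\\
D & $\pi N$ & 5/2 & & $n_5=\sqrt6$ & \\
D & $\pi\Delta$ & 5/2 & & $w=-2\sqrt{21}$ & \\
\hline\hline
\end{tabular}
\caption{Amplitudes of the unmixed states and their 1-body values at $N_c=3$, in units of a coefficient $C_S$ for S-waves and $C_D$ for D-waves.}
\label{one}
\end{table}

\subsection{Pion decays}

The NLO basis of Refs.~\cite{GSS,GGS} has four operators for the six S-wave pion amplitudes and eight for the eleven D-wave ones. Their matrix elements are evaluated here exactly at $N_c=3$. This differs from expanding them by terms of order $1/N_c^2$.

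A set of pion amplitudes can be represented in that basis if and only if the following five quantities vanish:
\begin{align}
R_1={}&\sqrt{10}\,p_4-2\sqrt5\,p_\Delta+\sqrt2\,q_\Delta-q_4,\label{R1}\\
R_2={}&2p_2+3p_4-2\sqrt2\,p_\Delta+\sqrt5\,q_\Delta-q_2,\\
R_3={}&2n_4+3\sqrt6\,n_5+4\sqrt5\,n_\Delta+\tfrac{1}{2\sqrt5}u_4+\tfrac45v_4+\tfrac{3\sqrt{21}}{10}w+u_\Delta+\sqrt2\,v_\Delta,\\
R_4={}&-8\sqrt2\,n_2+\tfrac{2}{\sqrt5}n_4+\tfrac{3\sqrt{30}}{5}n_5-4n_\Delta-2(u_2+\sqrt2\,v_2)\nonumber\\
&-\tfrac12u_4-\tfrac{4}{\sqrt5}v_4-\tfrac{3\sqrt{105}}{10}w+\sqrt5\,(u_\Delta+\sqrt2\,v_\Delta),\\
R_5={}&-6n_4+\sqrt6\,n_5+5\sqrt5\,(u_2-\sqrt2\,v_2)+2\sqrt5\,u_4+8v_4\nonumber\\
&-2\sqrt{21}\,w+7(u_\Delta-\sqrt2\,v_\Delta).\label{R5}
\end{align}
The proof is in Appendix I. No assumption is made about the size of the twelve coefficients, which include those of the two 3-body operators. Table~\ref{one} provides a quick check of each relation.

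\subsection{$\eta$ decays}

The two S-wave $\eta$ operators of the NLO basis can reproduce any $e_2$ and $e_4$. The $\eta N$ widths therefore had no influence on Eq.~(\ref{old}). The same two operators also fix the amplitude for $\Delta_{3/2}\to\eta\Delta$, and this amplitude is known indirectly.

To see this, consider a transition between two $uuu$ states. If the meson attaches to a valence quark line, only its $\bar uu$ component contributes. The $\eta$ amplitude is then $\kappa$ times the $\pi^0$ amplitude, however many quarks take part. As shown in Appendix I, this gives
\begin{equation}
R_\eta\equiv e_4-2e_2-\sqrt{\tfrac35}\,\kappa\,q_\Delta=0 .
\label{Reta}
\end{equation}

For an octet $\eta$ in the $SU(3)$ limit the disconnected diagrams cancel, and $\kappa=1/\sqrt3$ exactly. For the physical $\eta$ the quark-line rule gives $\kappa=\cos\phi\simeq0.77$, where $\phi\simeq39^\circ$ is the $\eta$--$\eta'$ mixing angle in the quark flavor basis \cite{FKS}. Disconnected diagrams and $SU(3)$ breaking correct this value, and the latter is known to be large in these channels \cite{JGGS}. A 50\% error is therefore assigned:
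\begin{equation}
\kappa=0.8\pm0.4 .
\label{kappa}
\end{equation}

\subsection{Masses and photo-couplings}

The NLO basis has 19 operators for the 19 helicity amplitudes, so these do not constrain the angles. The mass operators are at most 2-body. At $N_c=3$ they obey the relation of Pirjol and Schat \cite{PS09}, which can be written as
\begin{align}
R_M\equiv{}&M_{N(1535)}-\tfrac{14}{5}M_{N(1520)}+\tfrac95M_{N(1675)}+2\left(M_{\Delta(1620)}-M_{\Delta(1700)}\right)\nonumber\\
&+D_1\left(2s_1^2-c_1^2-s_1c_1\right)-D_3\left(2s_3^2+\tfrac45c_3^2+\sqrt{10}\,s_3c_3\right)=0 .
\label{RM}
\end{align}
Here $s_i=\sin\theta_i$, $c_i=\cos\theta_i$, and $D_1,D_3>0$ are the mass splittings within the two pairs. This relation is kept out of the fit and used as a test.

\section{Analysis and discussion of results}

Table~\ref{data} collects the data. Input I consists of the masses and partial widths fitted in Ref.~\cite{GGS}, and allows a direct comparison with that work. Input II consists of the midpoints and half-widths of the ranges in the 2024 Review of Particle Physics \cite{PDG}.

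The signs are relative to the $\pi N$ coupling of the same resonance. They are taken from the multichannel analysis of Ref.~\cite{SM}, except for $N(1520)\to\eta N$. That sign is measured through S--D interference in $\eta$ photoproduction \cite{MAID,MAID18}. Refs.~\cite{SM} and \cite{MAID} agree on the $\eta N$ signs of $N(1535)$ and $N(1650)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{0.85}
\begin{tabular}{llccccc}
\hline\hline
 & & & \multicolumn{2}{c}{Input I} & \multicolumn{2}{c}{Input II}\\
State & Channel & Sign & $\Gamma$ & $|A|$ & $\Gamma$ & $|A|$\\ \hline
$N(1535)$ & $\pi N$ & & 68(19) & 9.41(1.68) & 63(18) & 9.14(1.65)\\
 & $\eta N$ & $+$ & 63(18) & 14.23(2.58) & 64(22) & 15.02(3.07)\\
 & $\pi\Delta$, D & $+$ & 3(3) & 51.8(26.5) & 3.8(2.3) & 63.2(20.4)\\
$N(1650)$ & $\pi N$ & & 105(37) & 10.36(2.16) & 75(20) & 8.84(1.53)\\
 & $\eta N$ & $-$ & 15(8) & 4.86(1.41) & 31(14) & 7.13(1.79)\\
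 & $\pi\Delta$, D & $+$ & 19(19) & 50.9(26.1) & 15(8) & 48.1(13.9)\\
$N(1520)$ & $\pi N$ & & 68(9) & 45.6(5.9) & 66(8) & 46.5(5.9)\\
 & $\eta N$ & $+$ & & & & \\
 & $\pi\Delta$, S & $-$ & 17(6) & 7.71(1.61) & 21(5) & 8.74(1.42)\\
 & $\pi\Delta$, D & $-$ & 14(3) & 130.7(20.2) & 9.9(2.4) & 119.9(19.7)\\
$N(1700)$ & $\pi N$ & & 21(13) & 13.29(4.37) & 24(16) & 13.14(4.62)\\
 & $\pi\Delta$, S & $-$ & 88(79) & 12.87(5.95) & 130(72) & 15.14(4.52)\\
 & $\pi\Delta$, D & $+$ & 18(19) & 39.2(21.1) & 18(13) & 34.3(13.0)\\
$N(1675)$ & $\pi N$ & & 59(10) & 23.91(3.34) & 58(7) & 24.10(3.05)\\
 & $\pi\Delta$, D & $+$ & 73(24) & 89.5(17.8) & 44(11) & 71.6(12.0)\\
$\Delta(1620)$ & $\pi N$ & & 35(7) & 6.07(0.91) & 39(9) & 6.62(1.06)\\
 & $\pi\Delta$, D & $-$ & 64(22) & 102.7(21.0) & 75(22) & 141.4(26.0)\\
$\Delta(1700)$ & $\pi N$ & & 45(15) & 18.27(3.66) & 45(19) & 18.85(4.50)\\
 & $\pi\Delta$, S & $+$ & 113(53) & 14.20(3.69) & 89(77) & 12.77(5.70)\\
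 & $\pi\Delta$, D & $+$ & 30(18) & 45.5(14.6) & 30(20) & 47.9(16.8)\\
\hline\hline
\end{tabular}
\caption{Published signs, partial widths in MeV, and amplitudes from Eq.~(\ref{width}) with $k$ in GeV. The relative error of $|A|$ is $\delta\Gamma/2\Gamma$ added in quadrature to a truncation error $1/N_c^2$. In the order listed, the masses in MeV are 1538(18), 1660(20), 1523(8), 1700(50), 1678(8), 1645(30), 1720(50) for Input I, and 1530(15), 1650(15), 1515(5), 1725(75), 1673(8), 1610(20), 1710(20) for Input II. The $N$, $\Delta$, $\pi$ and $\eta$ masses are 939, 1232, 138 and 548 MeV.}
\label{data}
\end{table}

In each channel $x=p,e,u,n,q,v$, the two amplitudes of a nucleon pair form a plane vector. Its length $|x|$ does not depend on the mixing. An angle $\alpha_x\in(0,\pi/2)$ is defined from the data by
\begin{equation}
\tan\alpha_x=\left|A(\text{heavier state})/A(\text{lighter state})\right| .
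\end{equation}

\subsection{Assignment of states}

The only dynamical assumption needed here is a quantitative form of 1-body dominance.

\medskip
\noindent{\it Hypothesis H$(\epsilon)$, with $\epsilon<1$.} For some $C_S$, $C_D$ and $\kappa>0$, each of the following amplitudes differs from its 1-body value by at most a fraction $\epsilon$ of that value: the eight S-wave amplitudes, $n_5$, $w$, $u_\Delta$, $v_2$, $v_4$, and the $\eta N$ amplitude of $N(1520)$.
\medskip

The corrections may be of any order in $1/N_c$, and the relations of Sec.~II are not used. With $\rho=(1-\epsilon)/(1+\epsilon)$, this hypothesis and the data imply
\begin{align}
\arctan\rho-\alpha_e&\le\theta_1\le\alpha_p-\arctan(\rho/2),\label{b1}\\
\arctan\left(\rho\sqrt{5/2}\right)-\alpha_q&\le\theta_3\le\alpha_v-\arctan\left(\rho\sqrt{8/5}\right).\label{b3}
\end{align}

The derivation has four steps. It uses two consequences of H$(\epsilon)$: each listed amplitude has its 1-body sign, and the ratio of two of them is at least $\rho$ times its 1-body value in magnitude.

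{\it (i) Unmixed states.} The common phase of the excited states is chosen so that $C_D>0$. The published signs can differ from those of the present convention by one overall factor $\tau_\Delta=\pm1$ for $\pi\Delta$ and one factor $\tau_\eta=\pm1$ for $\eta N$. These factors reflect the phases of the $\Delta(1232)$ and the $\eta$. They also absorb a reversal of the coupling order in spin or isospin, which affects all resonances alike.

For $N(1675)$ the hypothesis gives $n_5w<0$, while the published sign is $+$. Hence $\tau_\Delta=-1$. The sign for $\Delta(1620)$ then gives $p_\Delta u_\Delta>0$, so $C_S>0$. The signs for $\Delta(1700)$, together with $q_\Delta>0$, give $n_\Delta<0$ and $v_\Delta>0$. Both agree with Table~\ref{one}, although neither was assumed.

{\it (ii) The $J=\frac32$ pair.} Choose the phases of the physical states so that their $\pi N$ amplitudes are positive. In the basis $(N(1520),N(1700))$ the vectors $q$ and $v$ then have signs $(+,+)$ and $(+,-)$. By hypothesis they have the same signs in the basis $({}^2N,{}^4N)$. The determinant of $q$ and $v$ is negative in both bases, so the two bases are related by a rotation:
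\begin{equation}
\begin{aligned}
q_2+iq_4&=|q|\exp[i(\theta_3+\alpha_q)],\\
v_2+iv_4&=|v|\exp[i(\theta_3-\alpha_v)],\\
n_2+in_4&=|n|\exp[i(\theta_3+\alpha_n)].
\end{aligned}
\label{pol3}
\end{equation}
The conditions $q_2,v_2>0$, $q_4/q_2\ge\rho\sqrt{5/2}$ and $-v_4/v_2\ge\rho\sqrt{8/5}$ give Eq.~(\ref{b3}).

{\it (iii) The phase of the $\eta$.} The 1-body $\eta N$ amplitude of $N(1520)$ is $\sqrt3\,\kappa C_D(\sqrt{10}\cos\theta_3-\sin\theta_3)$. It is positive for $-90^\circ<\theta_3<72^\circ$. This interval contains the range (\ref{b3}), because $\alpha_v$ is below $20^\circ$. The published sign is $+$, so $\tau_\eta=+1$.

{\it (iv) The $J=\frac12$ pair.} In the basis $(N(1535),N(1650))$ the vectors $p$ and $e$ now have signs $(+,+)$ and $(+,-)$, and their determinant is negative. In the basis $({}^2N,{}^4N)$ they have signs $(-,+)$ and $(-,-)$, and it is positive. The two bases are therefore related by a reflection:
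\begin{equation}
\begin{aligned}
p_2+ip_4&=-|p|\exp[i(\theta_1-\alpha_p)],\\
e_2+ie_4&=-|e|\exp[i(\theta_1+\alpha_e)],\\
u_2+iu_4&=|u|\exp[i(\theta_1-\alpha_u)].
\end{aligned}
\label{pol1}
\end{equation}
The conditions $p_2,e_2<0$, $-p_4/p_2\ge\rho/2$ and $e_4/e_2\ge\rho$ give Eq.~(\ref{b1}). This completes the derivation.

All discrete ambiguities are thus removed for any $\epsilon<1$. For $\epsilon=\frac12$, the ranges (\ref{b1}) and (\ref{b3}) lie inside Set 1 provided that four measured ratios are below the limits in Table~\ref{ratios}, and all four are. For the central values of either input, the ranges remain inside Set 1 up to $\epsilon=0.7$, which is about $2/N_c$. The first condition to fail beyond that is $\rho\sqrt{5/2}>\tan(\alpha_q-\pi/4)$.

\begin{table}[ht]
\begin{tabular}{lcccc}
\hline\hline
 & $\tan\alpha_p$ & $\tan\alpha_e$ & $\tan\alpha_q$ & $\tan\alpha_v$\\ \hline
Limit for $\epsilon=1/2$~ & 1.40 & 2.00 & 3.23 & 2.46\\
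Input I & ~1.10(25)~ & ~0.34(10)~ & ~1.67(80)~ & ~0.30(16)~\\
Input II & 0.97(19) & 0.47(13) & 1.73(52) & 0.29(11)\\
\hline\hline
\end{tabular}
\caption{Upper limits that guarantee Set 1, and the measured ratios with experimental errors.}
\label{ratios}
\end{table}

Step (iii) is essential. If $\tau_\eta=-1$ were allowed, the Set 2 choice $N(1535)={}^4N_{1/2}$, $N(1650)=-{}^2N_{1/2}$ would give $p=(-8.8,9.1)$ and $e=(-7.1,-15.0)$ for Input II. All four signs would be the 1-body ones. Both ratios would be off by about a factor of two, which corrections of $\pm35\%$ can produce. Such a solution cannot be dismissed as unnatural on the basis of widths. Given the measured sign of $N(1520)\to\eta N$, however, it requires the many-body terms to reverse both $e_2$ and $e_4$.

\subsection{Mixing angles}

Inserting Eq.~(\ref{pol1}) into Eq.~(\ref{Reta}) gives $\theta_1$ in closed form at NLO:
\begin{equation}
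\theta_1=\arctan2-\alpha_e-\arcsin\frac{\sqrt3\,\kappa\,q_\Delta}{5\,|e|}.
\label{closed}
\end{equation}
The other root has $e_4>0$ and is excluded. The last term is only 0.2 to 0.3, which is why a rough value of $\kappa$ is sufficient. Eq.~(\ref{closed}) by itself yields $\theta_1=0.51\pm0.22$ for Input I and $0.45\pm0.22$ for Input II.

For the full analysis, Eqs.~(\ref{pol3}) and (\ref{pol1}) are inserted into all six relations. The amplitudes are treated as independent Gaussian variables with the errors of Table~\ref{data}. Following the estimate of Ref.~\cite{GSS}, these errors include a relative truncation error of $1/N_c^2$. Eliminating the operator coefficients leaves a least squares problem in the two angles, which is solved in Appendix II. Table~\ref{res} shows the results.

\begin{table}[ht]
\begin{tabular}{llccc}
\hline\hline
Input~ & Constraints & $\theta_1$ & $\theta_3$ & $\chi^2$/dof\\ \hline
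I & Ref.~\cite{GGS}, complete basis~ & ~$0.49\pm0.29$~ & ~$3.01\pm0.17$~ & \\
I & $R_1,\dots,R_5$ & $0.38\pm0.22$ & $2.90\pm0.19$ & 2.1/3\\
I & $R_1,\dots,R_5,R_\eta$ & $0.43\pm0.13$ & $2.90\pm0.19$ & 2.2/4\\ \hline
II & $R_1,\dots,R_5$ & $0.21\pm0.28$ & $2.77\pm0.17$ & 1.2/3\\
II & $R_1,\dots,R_5,R_\eta$ & $0.33\pm0.14$ & $2.75\pm0.17$ & 1.4/4\\
\hline\hline
\end{tabular}
\caption{Mixing angles with parabolic errors. The angle $\theta_3$ is quoted in $[0,\pi)$.}
\label{res}
\end{table}

With Input I and the pion relations alone, the angles are compatible with Eq.~(\ref{old}). Exact agreement is not expected, since the treatment of the matrix elements, the errors and the masses differs. Adding $R_\eta$ reduces the error of $\theta_1$ to 0.13 with the same widths, so the gain does not come from newer data.

The gain is larger than independent determinations would give, because $q_\Delta$ is poorly known and acts in opposite directions. Increasing it raises the $\theta_1$ required by $R_1$ and $R_2$, and lowers the one required by $R_\eta$. Its error therefore largely cancels. The dependence on $\kappa$ is mild: for Input II, $d\theta_1/d\kappa=-0.17$. The lower central value for Input II reflects in part the larger $N(1650)\to\eta N$ width.

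Two checks can be made. First, the mass relation (\ref{RM}) was not fitted. At the central angles it gives $R_M=15\pm125$ MeV for Input I and $10\pm70$ MeV for Input II, with errors from the masses only.

Second, the solution satisfies the hypothesis used to select it. Take Input II at its central angles, with $C_S=4.5$, $C_D=11$ and $\kappa=0.8$. The branching ratio of 0.08\% for $N(1520)\to\eta N$ \cite{MAID18} corresponds to $|A|\simeq32$. Every amplitude listed in H$(\epsilon)$ is then within 50\% of its 1-body value. The largest deviations are $+47\%$ for $p_\Delta$ and $-47\%$ for $q_4$.

\section{CONCLUSIONS}

The measured signs of the $\pi\Delta$ and $\eta N$ couplings determine the assignment of the negative parity nucleons under a single hypothesis. For the central values of the data, $N(1535)$ and $N(1520)$ are mainly $S=\frac12$ unless some amplitude departs from its 1-body value by more than 70\%. The argument covers all angles and all orders in $1/N_c$, and makes no appeal to the hyperfine interaction.

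At NLO, the five pion relations and the $\eta$ relation give
\begin{equation}
\theta_1=0.33\pm0.14,\qquad\theta_3=2.75\pm0.17
\end{equation}
for the 2024 data, and these angles satisfy the mass relation. With the complete operator basis, the distance of $\theta_1$ from the boundary of Set 1 grows from one standard deviation in Ref.~\cite{GGS} to about three.

Some limitations remain. The error of $\theta_3$ is not reduced. Fits that drop operators quote errors as small as the present ones or smaller, for instance $(0.13,0.05)$ after removing 17 operators \cite{GGS}, but those errors omit the uncertainty of the dropped terms. The assignment still rests on 1-body dominance, and the gain in $\theta_1$ rests on Eq.~(\ref{kappa}). Finally, the inputs are Breit--Wigner parameters taken as uncorrelated. Those of $N(1700)$ differ widely between analyses \cite{SM,BnGa}, and better values would mainly benefit $\theta_3$.

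\section*{APPENDIX I: DERIVATION OF THE RELATIONS}

{\it Matrix elements.} Let quark 3 be the excited quark, with Pauli matrices $\sigma$ and $\tau$, and let quarks 1 and 2 form the core. In either spin or isospin, let $\varrho$ and $\lambda$ be the doublets with core value 0 and 1, and let $\Sigma$ be the quartet. With spin written first, the spin-flavor states are
\begin{equation}
N=\frac{\lambda\lambda+\varrho\varrho}{\sqrt2},\quad \Delta=\Sigma\Sigma,\quad
{}^2N=\frac{\lambda\lambda-\varrho\varrho}{\sqrt2},\quad {}^4N=\Sigma\lambda,\quad {}^2\Delta=\lambda\Sigma .
\end{equation}
All projections are set to $\frac12$, so that
\begin{equation}
\lambda=\sqrt{\tfrac23}\,|1,\downarrow\rangle-\sqrt{\tfrac13}\,|0,\uparrow\rangle,\qquad
\Sigma=\sqrt{\tfrac13}\,|1,\downarrow\rangle+\sqrt{\tfrac23}\,|0,\uparrow\rangle ,
\end{equation}
where the first label is the core projection. Define $K_{ik}=3\sigma_i^z\sigma_k^z-\vec\sigma_i\cdot\vec\sigma_k$. In the basis $(\lambda,\Sigma)$,
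\begin{equation}
\begin{aligned}
\sigma^z,\ \tau^z&=\frac13\begin{pmatrix}-1&-2\sqrt2\\-2\sqrt2&1\end{pmatrix},&
T_c^z&=\frac13\begin{pmatrix}2&\sqrt2\\ \sqrt2&1\end{pmatrix},\\
K_{13}+K_{23}&=-2\begin{pmatrix}0&\sqrt2\\ \sqrt2&2\end{pmatrix},&
K_{12}&=2\begin{pmatrix}0&\sqrt2\\ \sqrt2&-1\end{pmatrix}.
\end{aligned}
\end{equation}
On $\varrho$ one has $\sigma^z=\tau^z=1$, and the other three operators vanish.

Each pion operator has the form $(\xi\,{\cal G}^{[j,1]})^{[L,1]}$, where $\xi$ makes the orbital transition and ${\cal G}$ has spin rank $j$. The S-wave has $j=1$, and the D-wave has $j=1,2,3$.

For $j=1$ the basis of Ref.~\cite{GGS} is $g$, $sT_c$, $tS_c$ and $(gS_c)^{[1,1]}$. Write $S_c=S-s$ and $T_c=T-t$, and note that $\vec\sigma\times\vec S_c\propto[S^2,\vec\sigma]$. The basis is then equivalent to the four operators in Eq.~(\ref{xs}). Let $x_1,x_2,x_3$ be the matrix elements from $N$ to $^2N$, $^4N$, $^2\Delta$, and let $\sqrt2x_4,\sqrt2x_5,\sqrt2x_6$ be those from $\Delta$ to the same states. Then
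\begin{equation}
\begin{array}{lrl}
\sigma^z\tau^z: & x=\frac29&(-2,1,1,2,-1,-1),\\
\sigma^zT^z: & x=-\frac13&(1,1,0,0,0,1),\\
\tau^zS^z: & x=-\frac13&(1,0,1,0,1,0),\\
{}[S^2,\sigma^z]\tau^z:~~ & x=\frac23&(0,1,0,-2,0,1).
\end{array}
\label{xs}
\end{equation}
These vectors are independent, and their span is defined by
\begin{equation}
x_2-x_3+x_5-x_6=0,\qquad 4x_1+x_2+x_3-2x_4-5x_5-5x_6=0 .
\label{xrel}
\end{equation}

For $j=2$ the basis is $(gS_c)^{[2,1]}$, $(sG_c)^{[2,1]}$ and $(s\{S_c,G_c\}^{[2,1]})^{[2,1]}$. The first is proportional to $(K_{13}+K_{23})\tau^z$. The sum $\sum_{i\ne k}K_{ik}\tau_k^z$ is totally symmetric and cannot connect the two multiplets, so the second may be replaced by $K_{12}T_c^z$. In the third, the rank two core operator acts only for $S_c=1$, where it is proportional to $K_{12}T_c^z$. Coupling it with $s$ to rank two gives its commutator with $S^2$.

Let $y_1,\dots,y_4$ be the matrix elements for $N\to{}^4N$, $\Delta\to{}^2N$, $\Delta\to{}^4N$ and $\Delta\to{}^2\Delta$. Then
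\begin{equation}
\begin{array}{ll}
(K_{13}+K_{23})\tau^z:~~ & y\propto(1,2\sqrt2,4\sqrt2,-\sqrt2),\\
K_{12}T_c^z: & y\propto(\sqrt2,1,-1,1),\\
{}[S^2,K_{12}]T_c^z: & y\propto(\sqrt2,-1,0,-1).
\end{array}
\end{equation}
These are independent as well, and their span is defined by
\begin{equation}
\sqrt2\,y_1-5y_2+4y_3+7y_4=0 .
\label{yrel}
\end{equation}
For $j=3$ there is one operator and one matrix element, and hence no relation.

{\it Partial waves.} Reduced elements $r_j$ are defined by dividing each matrix element by $\langle j\,0;S_B\frac12|S^*\frac12\rangle\langle I_B\frac12;1\,0|I^*\frac12\rangle$. Denote them by $a_X$ for $B=N$ and by $b_X$ for $B=\Delta$, with $X=2,4,\Delta$. One prime marks $j=2$ and two primes mark $j=3$. Then
\begin{equation}
\begin{aligned}
3x&=\left(-a_2,\ \sqrt2a_4,\ -\sqrt2a_\Delta,\ b_2/\sqrt2,\ b_4/\sqrt{10},\ -b_\Delta/\sqrt{10}\right),\\
\sqrt{15}\,y&=\left(-\sqrt2a_4',\ -b_2',\ b_4',\ b_\Delta'/\sqrt5\right),
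\end{aligned}
\end{equation}
and Eqs.~(\ref{xrel}) and (\ref{yrel}) become
\begin{align}
2\sqrt5\,(a_4+a_\Delta)+b_4+b_\Delta&=0,\label{A}\\
-4\sqrt2\,a_2+2(a_4-a_\Delta)-2b_2-\sqrt5\,(b_4-b_\Delta)&=0,\label{B}\\
-2a_4'+5b_2'+4b_4'+7b_\Delta'/\sqrt5&=0.\label{C}
\end{align}
With orbital angular momenta coupled first, recoupling gives
\begin{equation}
A=\sum_j(-1)^{1+j+S_B+J}\sqrt{(2L+1)(2S^*+1)}\begin{Bmatrix}1&j&L\\S_B&J&S^*\end{Bmatrix}r_j ,
\end{equation}
with independent $r_j$ for each $L$. For $L=0$, after dropping a common factor $1/\sqrt3$,
\begin{equation}
(p_2,p_4,p_\Delta,q_2,q_4,q_\Delta)=\left(-a_2,\ \sqrt2a_4,\ -a_\Delta,\ b_2/\sqrt2,\ -b_4,\ b_\Delta/\sqrt2\right).
\label{swave}
\end{equation}
Eq.~(\ref{A}) is then $R_1=0$. Using it to eliminate $q_4$ from Eq.~(\ref{B}) gives $R_2=0$.

For $L=2$, with $X=2,\Delta$,
\begin{equation}
\begin{aligned}
n_X&=\sqrt{\tfrac56}\,a_X, & u_X&=\sqrt{\tfrac56}\,b_X+\tfrac{1}{\sqrt2}b_X',\\
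n_4&=\tfrac{1}{\sqrt6}a_4+\tfrac{3}{\sqrt{10}}a_4',\quad & v_X&=\sqrt{\tfrac5{12}}\,b_X-\tfrac12b_X',\\
n_5&=a_4-\tfrac{1}{\sqrt{15}}a_4', & u_4&=\tfrac{1}{\sqrt6}b_4+\tfrac{1}{\sqrt2}b_4'+b_4'',\\
&& v_4&=\sqrt{\tfrac8{15}}\,b_4+\sqrt{\tfrac25}\,b_4'-\tfrac{1}{\sqrt5}b_4'',\\
&& w&=\sqrt{\tfrac7{10}}\,b_4-\sqrt{\tfrac7{30}}\,b_4'+\tfrac{1}{\sqrt{105}}b_4''.
\end{aligned}
\end{equation}
The orthogonality of the $6j$ symbols makes this map invertible:
\begin{equation}
\begin{gathered}
a_X=\sqrt{\tfrac65}\,n_X,\qquad a_4=\tfrac{1}{10}(\sqrt6\,n_4+9n_5),\qquad a_4'=\tfrac{3}{\sqrt{10}}n_4-\sqrt{\tfrac{3}{20}}\,n_5,\\
b_X=\sqrt{\tfrac3{10}}\,(u_X+\sqrt2\,v_X),\qquad b_X'=\tfrac{1}{\sqrt2}u_X-v_X,\\
b_4=\tfrac3{10}\left(\tfrac{1}{\sqrt6}u_4+2\sqrt{\tfrac8{15}}\,v_4+3\sqrt{\tfrac7{10}}\,w\right),\\
b_4'=\tfrac12\left(\tfrac{1}{\sqrt2}u_4+2\sqrt{\tfrac25}\,v_4-3\sqrt{\tfrac7{30}}\,w\right).
\end{gathered}
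\end{equation}
After substitution, the left sides of Eqs.~(\ref{A}), (\ref{B}) and (\ref{C}) equal $\sqrt{3/10}\,R_3$, $\sqrt{3/10}\,R_4$ and $R_5/\sqrt{10}$. Every step is reversible, so the five relations are both necessary and sufficient.

{\it The $\eta$ relation.} Isoscalar operators have only the components 1, 2 and 6, denoted by $\tilde x=(\tilde x_1,\tilde x_2,\tilde x_6)$. The NLO basis is $s$ and $(sS_c)^{[1,0]}$, which is equivalent to
\begin{equation}
\sigma^z:\ \ \tilde x=-\tfrac23(1,1,1),\qquad [S^2,\sigma^z]:\ \ \tilde x=-2(0,1,-1).
\end{equation}
Hence $2\tilde x_1-\tilde x_2=\tilde x_6$. In the normalization of Eq.~(\ref{swave}), $e_2=\sqrt3\,\tilde x_1$ and $e_4=\sqrt3\,\tilde x_2$.

The $\pi^0$ matrix element for $\Delta\to{}^2\Delta$ is proportional to $I_3$, while the $\eta$ matrix element does not depend on $I_3$. The quark-line rule at $I_3=\frac32$ therefore gives $\tilde x_6=3\kappa x_6=-\kappa q_\Delta/\sqrt5$, and Eq.~(\ref{Reta}) follows. Table~\ref{one} results from the operators $\sigma^z\tau^z$ and $\kappa\sigma^z$ with a common coefficient in each partial wave.

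\section*{APPENDIX II: THE FIT OF THE ANGLES}

At fixed angles and $\kappa$, the relations are linear in the measured amplitudes, $R=WA$. Minimizing a Gaussian $\chi^2$ over the operator coefficients is the same as minimizing it over all amplitudes annihilated by $W$. The minimum is
\begin{equation}
\chi^2=R^TV^{-1}R,\qquad V_{ab}=\sum_iW_{ai}W_{bi}\,(\delta A_i)^2 .
\end{equation}
The error of $\kappa$ adds $\frac35(\delta\kappa)^2[q_\Delta^2+(\delta q_\Delta)^2]$ to the variance of $R_\eta$. The matrix $V$ consists of one $3\times3$ block for each partial wave.

Write $\theta_1=0.40+\delta_1$ and $\theta_3=-0.30+\delta_3$. The residuals are expanded to first order in $\delta_1$ and $\delta_3$, using $\partial_\theta(A_2,A_4)=(-A_4,A_2)$ for each pair of unmixed amplitudes. The matrix $V$ is evaluated at $\delta_1=\delta_3=0$. Table~\ref{cov} lists the ingredients.

\begin{table}[ht]
\begin{tabular}{ccrrrrrr}
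\hline\hline
Input & & $R$ & ~$\partial R/\partial\theta_1$ & ~$\partial R/\partial\theta_3$ & \multicolumn{3}{c}{Block of $V$}\\ \hline
I & $R_1$ & 1.51 & $-40.2$ & $-11.2$ & ~~~120.2 & 100.2 & $-11.9$\\
 & $R_2$ & $-4.35$ & $-49.9$ & 10.0 & 100.2 & 124.1 & $-18.9$\\
 & $R_\eta$ & 3.61 & $-31.3$ & 0 & $-11.9$ & $-18.9$ & 45.7\\[1mm]
 & $R_3$ & $-12$ & 15 & 186 & 3540 & $-210$ & $-530$\\
 & $R_4$ & $-44$ & $-87$ & $-384$ & $-210$ & ~19800 & 3690\\
 & $R_5$ & $-612$ & 601 & $-582$ & $-530$ & 3690 & ~300000\\ \hline
II & $R_1$ & $-8.94$ & $-37.5$ & $-12.8$ & 130.3 & 145.8 & $-28.5$\\
 & $R_2$ & $-12.97$ & $-44.8$ & 11.9 & 145.8 & 209.0 & $-45.0$\\
 & $R_\eta$ & 1.79 & $-35.9$ & 0 & $-28.5$ & $-45.0$ & 60.4\\[1mm]
 & $R_3$ & 58 & 17 & 180 & 3860 & 1600 & 1280\\
 & $R_4$ & $-23$ & $-78$ & $-350$ & 1600 & 17000 & 8740\\
 & $R_5$ & $-186$ & 564 & $-533$ & 1280 & 8740 & 254000\\
\hline\hline
\end{tabular}
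\caption{Residuals, derivatives and covariances at $(\theta_1,\theta_3)=(0.40,-0.30)$.}
\label{cov}
\end{table}

With all six relations,
\begin{equation}
\begin{aligned}
\chi^2_{\rm I}&=2.31-3.3\,\delta_1-2.9\,\delta_3+57.2\,\delta_1^2-11.1\,\delta_1\delta_3+28.0\,\delta_3^2,\\
\chi^2_{\rm II}&=1.96+7.4\,\delta_1+6.5\,\delta_3+52.9\,\delta_1^2+0.0\,\delta_1\delta_3+36.7\,\delta_3^2 .
\end{aligned}
\end{equation}
Without $R_\eta$,
\begin{equation}
\begin{aligned}
\chi^2_{\rm I}&=2.16+1.3\,\delta_1-3.3\,\delta_3+21.8\,\delta_1^2-5.3\,\delta_1\delta_3+27.8\,\delta_3^2,\\
\chi^2_{\rm II}&=1.94+5.6\,\delta_1+6.7\,\delta_3+12.9\,\delta_1^2+8.4\,\delta_1\delta_3+36.3\,\delta_3^2 .
\end{aligned}
\end{equation}
The minima of these quadratic forms and their $\Delta\chi^2=1$ intervals are the entries of Table~\ref{res}.

\end{document}
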